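\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\def\ef{\mathbb{F}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\epsilon}
\def\ov{\overline}
\def\wh{\widehat}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{A computer-free proof of the non-existence of a $[[13,5,4]]$ stabilizer code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove without a computer that $[[13,5,4]]$ quantum stabilizer codes do not exist.
The codewords of weights $7$ and $11$ in such a code would form a short word of the
Reed--Muller code $RM(3,7),$ and none of the five possible shapes of this word can occur.
\end{abstract}

\section{Introduction}

The parameters $[[13,5,4]]$ were the last undecided case among stabilizer codes of length
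at most $13.$ They were settled by Bierbrauer, Marcugini and Pambianco~\cite{BMP}, whose
paper was published with Fears~\cite{BFMP}. We give a new proof of their result:

\begin{Theorem}
\label{main}
Quantum stabilizer codes with parameters $[[13,5,4]]$ do not exist.
\end{Theorem}

The proof in~\cite{BMP} uses bounds for additive codes, the classification of the additive
$[7,3.5,4]_4$-codes, and a series of exhaustive computer searches. The present proof needs
none of these and can be checked by hand. Apart from standard facts on binary quadratic
forms, it quotes only the classical description by Kasami and Tokura~\cite{KT} of the
Reed--Muller words of small weight, for cubics in seven variables.

The symplectic setting is that of~\cite{CRSS}. The language of codelines, and the idea of
cutting them with the hyperplane of a codeword, come from~\cite{geom,BMP}. Our first step is
a linear programming identity for the shadow, a tool due to Conway and Sloane~\cite{CS} and,
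for quantum codes, to Rains~\cite{Rains}. Lai~\cite{Lai} has recently excluded
$[[14,3,5]]$ and $[[17,6,5]]$ by combining computed weight distributions with counts of short
shadow vectors. That divisible weights give polynomials of low degree is familiar from
Ward's work~\cite{Ward}. The main point here is that the cubic obtained in this way has very
small support.

For $u,v\in\ef_4^n$ let $\langle u,v\rangle\in\ef_2$ be the parity of the number of coordinates
in which $u$ and $v$ have different nonzero entries. This is the symplectic form, and
\begin{equation}
\label{polar}
\wt(u+v)\equiv \wt(u)+\wt(v)+\langle u,v\rangle \pmod 2 .
\end{equation}
All dimensions are taken over $\ef_2,$ and a {\bf $k$-flat} is an affine subspace of dimension $k.$

\begin{Definition}
A {\bf $[[13,5,4]]$-code} is an $8$-dimensional subspace $C\subset\ef_4^{13}$ such that
$C\subseteq C^{\perp}$ and all words of $C^{\perp}$ of weight at most $3$ lie in $C.$ It is
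{\bf pure} if $C^{\perp}$ has minimum weight at least $4.$
\end{Definition}

Suppose from now on that $C$ is such a code. Let $A_j$ be its number of words of weight $j,$
and let $z(d)=13-\wt(d)$ be the number of zero entries of $d.$ Let $V$ be the space of linear
forms on $C,$ and put $\chi_y(d)=(-1)^{y(d)}$ for $y\in V.$

\begin{Definition}
The {\bf syndrome} of $u\in\ef_4^{13}$ is the form $d\mapsto\langle u,d\rangle$ in $V.$
Let $N_j(y)$ be the number of vectors of weight $j$ with syndrome $y.$
The {\bf parity form} $p\in V$ is $p(d)=\wt(d) \bmod 2$; it is linear by~(\ref{polar}).
The vectors with syndrome $p$ make up the {\bf shadow}, and we put $S_j=N_j(p).$
\end{Definition}

We write $C_0$ and $C_1$ for the sets of codewords of even and of odd weight.

\section{Purity and the words of small weight}

\begin{Proposition}
\label{budget}
The code $C$ is pure, $p\neq 0,$ and
\begin{equation}
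\label{five}
4(A_4+A_5+S_1)+A_6+A_7+S_2=5 .
\end{equation}
\end{Proposition}

\begin{proof}
Let $K_j(d)=\sum_{\wt(u)=j}(-1)^{\langle u,d\rangle}.$ The indicator function of $C_\e$ is
$(1+(-1)^\e\chi_p)/2,$ so orthogonality of characters gives
\begin{equation}
\label{macw}
\sum_{d\in C_\e}K_j(d)\chi_y(d)=128\bigl(N_j(y)+(-1)^\e N_j(y+p)\bigr).
\end{equation}
The indicator function of $d_i=0$ is the average of the four characters of coordinate $i.$
Multiplying such functions, we obtain
$$4z=13+K_1,\quad 16\tbinom z2=78+12K_1+K_2,\quad 64\tbinom z3=286+66K_1+11K_2+K_3,$$
and therefore
\begin{align*}
(z-1)(z-3)(z-5)&=\tfrac{3}{32}(22+10K_1+3K_2+K_3),\\
z(z-2)(z-4)&=\tfrac{3}{32}(78+26K_1+7K_2+K_3).
\end{align*}
Sum the first identity over $C_0$ and the second over $C_1.$ Use~(\ref{macw}) with $y=0,$
note that $N_j(0)=A_j$ for $j\leq 3,$ and divide by $12$:
\begin{align*}
&80+40A_2+16A_4+4A_6\\
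&\qquad=22(1+S_0)+10(A_1+S_1)+3(A_2+S_2)+(A_3+S_3),\\
&80A_1+40A_3+16A_5+4A_7\\
&\qquad=78(1-S_0)+26(A_1-S_1)+7(A_2-S_2)+(A_3-S_3).
\end{align*}
The sum of these two equations is
$$56S_0+44A_1+30A_2+38A_3+16(A_4+A_5+S_1)+4(A_6+A_7+S_2)=20 .$$
All unknowns are nonnegative integers. Hence $S_0=A_1=A_2=A_3=0,$ and~(\ref{five}) follows.
\end{proof}

The three vectors of weight $1$ supported at coordinate $i$ have syndromes forming a line
$L_i$ of the projective space of $V,$ the $i$-th {\bf codeline}. Purity says that any three
codelines are linearly independent. Let $X$ be the set of their $39$ points. We identify a
vector of weight $j$ with a choice of points on $j$ different codelines, so that its syndrome
is the sum of these points. Different vectors with the same syndrome have distance at least
$4.$ This gives the next lemma.

\begin{Lemma}
\label{disjoint}
No vector of weight $2$ has its syndrome in $X.$ Different vectors of weight $2$ with the same
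syndrome have disjoint supports. Consequently the function
$$\nu(y)=6N_1(y)+N_2(y)$$
satisfies $0\leq\nu\leq 6$ on $V,$ and $\nu=6$ on $X.$
\end{Lemma}

\section{The cubic and the plan of the proof}

The set $C_1$ is a $7$-flat on which $z$ takes values in $\{0,2,4,6,8\}.$

\begin{Definition}
Let $F=\{d\in C_1: z(d)\equiv 2 \pmod 4\}$ be the set of codewords of weight $7$ or $11.$
Define $\rho=z(4-z)/4$ on $C_1.$ For $y\in V$ put
$$\wh F(y)=\sum_{d\in F}\chi_y(d),\qquad \wh\rho(y)=\sum_{d\in C_1}\rho(d)\chi_y(d).$$
\end{Definition}

Thus $\rho$ equals $1,-3,-8$ on the words of weight $11,7,5,$ and vanishes on the rest of $C_1.$
We have $\rho=-(6K_1+K_2)/32,$ so~(\ref{macw}) and Lemma~\ref{disjoint} yield
\begin{equation}
\label{rho}
\wh\rho(y)=4\bigl(\nu(y+p)-\nu(y)\bigr),\qquad\mbox{and }\ \wh\rho(x)\leq 0\ \mbox{ for }x\in X.
\end{equation}
For $y=0$ this reads $A_{11}-3A_7-8A_5=24S_1+4S_2.$ Hence
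\begin{equation}
\label{size}
|F|=4(A_7+S_2)+8A_5+24S_1 .
\end{equation}

\begin{Lemma}
The indicator function of $F$ has degree at most $3$ on $C_1.$
\end{Lemma}

\begin{proof}
An equivalent statement is that $F$ meets every $4$-flat of $C_1$ in an even number of words.
In such a flat, the number of words vanishing at a given coordinate is $0,4,8$ or $16.$ The
sum of $z$ over the flat is therefore divisible by $4.$ As $z$ is even, the claim follows.
\end{proof}

\begin{Theorem}[Kasami--Tokura \cite{KT}; see also {\cite[Chapter 15]{MS}}]
\label{KT}
Let $f\neq 0$ be a Boolean function of degree at most $3$ in $7$ variables, of weight less than
$32.$ After an affine change of variables, $f$ is one of the following:
$$\begin{array}{ll}
t_1t_2t_3 & \mbox{(weight $16$)},\\
t_1(t_2t_3+t_4t_5) & \mbox{(weight $24$)},\\
t_1t_2t_3+t_4t_5t_6 & \mbox{(weight $28$)},\\
t_1(t_2t_3+t_4t_5+t_6t_7) & \mbox{(weight $28$)}.
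\end{array}$$
\end{Theorem}

\begin{Proposition}
\label{cases}
One of the following holds.
\begin{enumerate}
\item[(I)] $p\notin X,$ $F$ is empty, $A_5=A_7=S_2=0$ and $A_6>0.$
\item[(II)] $p\notin X,$ $F$ is a $4$-flat, $A_4=0$ and $A_6=1.$
\item[(III)] $p\in X,$ $S_2=0,$ and $C$ has exactly one nonzero word $c$ of weight at most $7.$
Either $\wt(c)=6$ and $|F|=24,$ or $\wt(c)=7$ and $|F|=28.$
\end{enumerate}
\end{Proposition}

\begin{proof}
If $p\in X,$ then $S_1=1$ and $S_2=0$ by Lemma~\ref{disjoint}, and (III) follows
from~(\ref{five}) and~(\ref{size}). Otherwise $S_1=0,$ and the same equations give $|F|\leq 20.$
By Theorem~\ref{KT}, $F$ is empty or a $4$-flat. In the first case $A_5=A_7=S_2=0$ and
$4A_4+A_6=5.$ In the second case $A_5=0,$ since $A_5=1$ would give $|F|\leq 12.$ Then
$A_7+S_2=4$ and $4A_4+A_6=1.$
\end{proof}

In each case we have a codeword $c$ of weight $6$ or $7,$ and we compare it with $F.$

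\begin{Definition}
Given $c\in C,$ call $x\in X$ {\bf internal} if $x(c)=0$ and {\bf external} if $x(c)=1.$
\end{Definition}

If $c_i=0,$ all points of $L_i$ are internal. If $c_i\neq 0,$ then $L_i$ has two external points
and one internal point, the latter corresponding to the entry $c_i.$

Section~\ref{sixsection} disposes of (I) and (II). Section~\ref{linesection} reduces (III) to
the last function in Theorem~\ref{KT}, which is excluded in Section~\ref{quadricsection}.

\section{Words of weight $6$}
\label{sixsection}

\begin{Lemma}
\label{negative}
Let $S_2=0$ and let $c\in C$ have weight $6.$ Suppose that $p\notin L_k$ whenever $c_k=0.$
Then $\wh\rho(x)<0$ for each external point $x$ whose codeline does not contain $p.$
\end{Lemma}

\begin{proof}
Let $x\in L_i.$ As $p\notin L_i$ and $S_2=0,$ we have $x+p\notin X.$ By~(\ref{rho}) it suffices
to rule out $N_2(x+p)=6.$ Suppose there are six vectors of weight $2$ with syndrome $x+p.$
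Their supports are disjoint, and each meets the support of $c$ because $(x+p)(c)=1.$ So each
meets it exactly once, and one of them has support $\{i,k\}$ with $c_k=0.$ Adding $x$ to this
vector gives a shadow vector with support $\{k\}$ or $\{i,k\}.$ Both contradict the hypotheses.
\end{proof}

\begin{Proposition}
Cases (I) and (II) do not occur.
\end{Proposition}

\begin{proof}
In case (I) we have $\rho=0,$ which contradicts Lemma~\ref{negative}.

In case (II) let $c$ be the word of weight $6.$ Let $\pi:C\to\ef_2^{12}$ be evaluation at the
$12$ external points. A coordinate $i$ in the support of $c$ contributes $0$ to the weight of
$\pi(d)$ if $d_i=0,$ contributes $2$ if $d_i=c_i,$ and contributes $1$ otherwise. Thus
$$\wt(\pi(d))=6+z(d+c)-z(d).$$
The kernel of $\pi$ consists of the words vanishing on the support of $c.$ Since $c$ is the
only nonzero word of $C_0$ of weight at most $7,$ the map $\pi$ is injective on $C_0.$

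The set $F\cup(F+c)$ is a flat of dimension at most $5$ in $C_1,$ so it is disjoint from some
$6$-flat of $C_1.$ For $d$ in this $6$-flat, both $z(d)$ and $z(d+c)$ are divisible by $4.$ Its
image under $\pi$ is therefore a coset $w+R,$ with $\dim R=6,$ in which all weights are
$2$ modulo $4.$ Comparing the weights of $w$ and $w+a,$ we find
\begin{equation}
\label{selfdual}
\wt(a)\equiv 2(w\cdot a)\pmod 4\qquad (a\in R).
\end{equation}
So $\wt(a)/2$ is linear modulo $2$ on $R,$ which means that $R$ is self-orthogonal for the dot
product. Having dimension $6,$ it is self-dual. Let $D\subset\ef_2^{12}$ be the dual code of
$\pi(C).$ Then $\dim D\geq 4$ and $D\subseteq R^{\perp}=R.$ As $D$ is orthogonal to $w,$ all its
weights are divisible by $4,$ by~(\ref{selfdual}).

A word of $D$ is a set of external points with sum zero. Adding up its points on each codeline
gives a word of $C^{\perp}.$ The all-one word ${\bf 1}$ lies in $D$ and gives $c.$ Let
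$a\in D\setminus\{0,{\bf 1}\}$ contain exactly one point on $\lambda$ codelines and two points on
$\mu$ codelines. Then $a$ and $a+{\bf 1}$ give nonzero words of $C^{\perp}$ of weights
$\lambda+\mu$ and $6-\mu.$ Hence
$$4\leq\lambda+\mu\leq 6,\qquad \mu\leq 2,\qquad \lambda+2\mu\equiv 0\pmod 4,$$
which forces $\lambda=4.$ Now add the two entries of $a$ on each codeline. This maps $D,$ with
kernel $\{0,{\bf 1}\},$ onto a binary code of length $6$ and dimension at least $3$ whose nonzero
words all have weight $4.$ The zero sets of these words are pairwise disjoint pairs, so there
are at most three such words. This is a contradiction.
\end{proof}

\section{The parity form on a codeline}
\label{linesection}

We are in case (III). Number the coordinates so that $p\in L_1.$

\begin{Lemma}
\label{twoweight}
Every nonzero $d\in C$ with $d_1=0$ has $z(d)\in\{3,5\}.$ In particular $c_1\neq 0.$
\end{Lemma}

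\begin{proof}
The $64$ words with $d_1=0$ are annihilated by $p,$ so $z$ is odd on them. By purity, the other
$12$ coordinates are uniformly distributed and pairwise independent on these words. Hence $z$
has mean $4$ and variance $9/4,$ that is, $\sum(z-4)^2=144.$ The zero word contributes $81.$
Each of the other $63$ words contributes at least $1,$ and so exactly $1.$
\end{proof}

\begin{Proposition}
\label{quadric}
The word $c$ has weight $7,$ and $F$ is the support of a function affinely equivalent to
$t_1(t_2t_3+t_4t_5+t_6t_7).$
\end{Proposition}

\begin{proof}
Let $E=\{e\in C_0: F+e=F\}.$ If $\wh F(x)\neq 0,$ then $x$ vanishes on $E.$

Suppose $\wt(c)=6.$ Then $|F|=24,$ and $\dim E\geq 2$ by Theorem~\ref{KT}. Also $\wh F=\wh\rho,$
so by Lemma~\ref{negative} all external points outside $L_1$ vanish on $E.$ They span five
codelines, and thus the words of $E$ have five common zeros besides coordinate $1.$ As $p\in L_1$
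vanishes on $E,$ some nonzero $e\in E$ has $e_1=0.$ Then $z(e)\geq 6,$ contrary to
Lemma~\ref{twoweight}.

So $\wt(c)=7$ and $|F|=28.$ Now
\begin{equation}
\label{rhoF}
\wh\rho(y)=\wh F(y)-4\chi_y(c),
\end{equation}
and~(\ref{rho}) gives $\wh F(x)\leq -4$ for every external point $x.$ The words of $E$ therefore
vanish on the whole support of $c,$ and $E=0$ by Lemma~\ref{twoweight}. This excludes
$t_1t_2t_3+t_4t_5t_6,$ which does not depend on $t_7.$
\end{proof}

\section{Excluding the elliptic quadric}
\label{quadricsection}

By Proposition~\ref{quadric}, and since $c\in F,$ we can write
$$F=c+\{d\in U: Q(d)=0\}.$$
Here $U\subset C_0$ has dimension $6,$ and $Q$ is a nondegenerate quadratic form on $U$ with $28$
zeros, that is, an elliptic form. Let $B$ be its polar form. The {\bf image} of $y\in V$ is the
vector $\ov y\in U$ with $y(d)=B(\ov y,d)$ for all $d\in U.$ Completing the square gives
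\begin{equation}
\label{gauss}
\sum_{d\in U}(-1)^{Q(d)+B(v,d)}=-8(-1)^{Q(v)},
\end{equation}
and consequently
\begin{equation}
\label{Fhat}
\wh F(y)=-4\chi_y(c)(-1)^{Q(\ov y)}\qquad\mbox{if }\ov y\neq 0 .
\end{equation}
Let $y_0\in V$ be the nonzero form that vanishes on $U$ and on $c.$ Two forms with the same image
and the same value at $c$ are equal or differ by $y_0.$

\begin{Lemma}
\label{images}
\begin{enumerate}
\item[(a)] Different internal points have different images, and so do different external points.
\item[(b)] The images of the points of $L_1$ are $0,m,m,$ where $Q(m)=1.$ No other point of $X$ has
image $0$ or $m.$
\item[(c)] Let $i\neq 1$ and $c_i\neq 0.$ Then $Q(\ov x)=1$ for the external points $x$ of $L_i,$ and
$Q(\ov x)=0$ for its internal point.
\end{enumerate}
\end{Lemma}

\begin{proof}
By~(\ref{rhoF}) we have $\wh\rho(y_0)=24,$ so $\nu(y_0)=0$ by~(\ref{rho}). Thus $y_0$ is neither a
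point of $X$ nor a sum of two such points. This proves (a), and shows that no internal point has
image $0.$

The line $L_1$ consists of the external point $p,$ whose image is $0,$ an internal point $x_1$ and
the external point $x_1+p.$ The last two have the same image $m\neq 0.$ By~(\ref{rho}) we have
$\wh\rho(x_1)=0,$ so $\wh F(x_1)=4$ and $Q(m)=1.$ The rest of (b) follows from (a).

For (c), consider the $32$ words of $C_1$ that vanish at $i.$ None of them vanishes at $1.$ By
purity, exactly $8$ vanish at each of the other $11$ coordinates. So $z$ has sum $120$ on these
words. It takes only the values $2$ and $4$ there, and hence exactly four words of $F$ vanish at
$i.$ Therefore $\sum_{x\in L_i}\wh F(x)=3\cdot 4-24=-12.$ All three terms in this sum equal $-4$
by~(\ref{Fhat}), which is the claim.
\end{proof}

We now determine the images of the $36$ points outside $L_1.$ The letters $\a,\b,\g$ run through
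the nonzero elements of $\ef_4.$

\begin{Lemma}
\label{model}
We can identify $U$ with $\ef_4^3$ so that $Q$ is the weight modulo $2,$ and so that, for some set
$J$ of six vectors, the points outside $L_1$ have the following images:
$$\begin{array}{ll}
\mbox{external points:} & \mbox{all $(0,\b,0),$ all $(0,0,\g),$ and the vectors of $J$;}\\
\mbox{internal points:} & \mbox{all $(\a,\b,0),$ all $(\a,0,\g),$ and the vectors of $J.$}
\end{array}$$
Each of the seven vectors of $J\cup\{m\}$ has the form $(\a,0,0)$ or $(\a,\b,\g).$
\end{Lemma}

\begin{proof}
For $v\in U$ let $\kappa(v)$ be the sum of $\chi_x(c)$ over the points $x\in X\setminus L_1$ with image
$v.$ Let $W=\{d\in U: z(c+d)=0\}.$ On $c+U,$ the function $z$ equals $6$ at $c,$ equals $2$ on the
rest of $F,$ and equals $0$ or $4$ elsewhere. No word of $c+U$ vanishes at coordinate $1.$ So for
$d\in U,$
\begin{align*}
\sum_v\kappa(v)(-1)^{B(v,d)}&=K_1(c+d)+1=4z(c+d)-12\\
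&=-4(-1)^{Q(d)}+16\cdot 1_{\{0\}}(d)-16\cdot 1_W(d).
\end{align*}
Fourier inversion and~(\ref{gauss}) give
\begin{equation}
\label{kappa}
4\kappa(v)=2(-1)^{Q(v)}+1-\sum_{d\in W}(-1)^{B(v,d)} .
\end{equation}
As $\kappa(0)=0,$ we have $|W|=3.$ As $\kappa$ is integral, the last sum is always $3$ or $-1,$ so
the three vectors of $W$ add up to zero. They all have $Q=1.$ Thus $W\cup\{0\}$ is an anisotropic
plane, and its orthogonal complement is hyperbolic of dimension $4,$ hence an orthogonal sum of two
anisotropic planes. This identifies $U$ with $\ef_4^3,$ with $Q$ as stated and $W=\{(\a,0,0)\}.$

By~(\ref{kappa}), $\kappa=-1$ on the vectors $(0,\b,0)$ and $(0,0,\g),$ and $\kappa=1$ on the vectors
$(\a,\b,0)$ and $(\a,0,\g).$ Elsewhere $\kappa=0.$ There are $12$ external points outside $L_1,$ so
Lemma~\ref{images}(a) gives the two lists, with $\kappa=0$ on $J.$ By Lemma~\ref{images}(b) and (c),
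we have $m\notin J,$ and $Q=1$ and $\kappa=0$ on all of $J\cup\{m\}.$ This is the last assertion.
\end{proof}

In these coordinates $B$ is the symplectic form of $\ef_4^3,$ by~(\ref{polar}). The description in
Lemma~\ref{model} is preserved if we scale the coordinates or exchange the last two. Note that
$z(d)$ still counts the zeros of $d\in U$ as a word of length $13.$

\begin{Lemma}
\label{J}
After scaling, $m=(1,1,1).$ The set $J$ consists of a vector $(a,0,0),$ a vector $(b,1,1)$ with
$b\notin\{0,1\},$ and four vectors $(\a,\b,\g)$ with $\b,\g\neq 1.$
\end{Lemma}

\begin{proof}
Let $J\cup\{m\}$ contain $n$ vectors of the form $(\a,0,0),$ and $n_{\b\g}$ vectors ending in
$(\b,\g).$ Let $r_\b$ and $s_\g$ be the row and column sums of the $3\times 3$ matrix $(n_{\b\g}).$
Its entries add up to $7-n.$

For $d\in U$ we have $4z(d)-13=K_1(d)=\sum_{x\in X}(-1)^{B(\ov x,d)}.$ In this sum $p$ contributes $1,$
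and each vector of $J\cup\{m\}$ occurs twice. The other $24$ images contribute $8$ if $d$ is
$(0,\b,0)$ or $(0,0,\g),$ and $-8$ if $d=(0,\b,\g).$ This yields
\begin{gather*}
z(0,\b,0)=2+n+r_\b,\qquad z(0,0,\g)=2+n+s_\g,\\
z(0,\b,\g)=5-r_\b-s_\g+2n_{\b\g}.
\end{gather*}
Nonzero words of $C_0$ have $1\leq z\leq 5.$ Therefore $r_\b,s_\g\leq 3-n,$ and summing over $\b$
gives $n\leq 1.$

The nine numbers $z(0,\b,\g)$ add up to $17+4n\leq 21.$ A word $d\in U$ with $B(m,d)=0$ vanishes at
coordinate $1,$ so it has $z(d)\geq 3$ by Lemma~\ref{twoweight}. If $m=(\a,0,0),$ this applies to all
nine words, which is impossible. Hence we may scale so that $m=(1,1,1).$ The bound then applies to
five of the nine words, namely those with $\b=\g=1$ or with $\b,\g\neq 1.$ So $17+4n\geq 19$ and $n=1.$

It follows that all $r_\b$ and $s_\g$ equal $2,$ and that $z(0,\b,\g)=1+2n_{\b\g}.$ Thus $n_{\b\g}\geq 1$
for $\b,\g\neq 1.$ These four entries exhaust two rows and two columns, so they equal $1,$ and
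$n_{11}=2.$ Finally $b\neq 1$ because $m\notin J.$
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
Write $v^{\rm int}$ and $v^{\rm ext}$ for the internal and the external point with image $v,$ when they
exist. Consider the codeline through $(0,1,0)^{\rm ext}.$ By Lemmas~\ref{images}(c) and~\ref{model}, the
image of its internal point has two nonzero entries, one of them the first. So the image of its second
external point lies in $J,$ and by Lemma~\ref{J} it is $(a,0,0)$ or $(b,1,1).$ The same holds for the
codeline through $(0,0,1)^{\rm ext}.$ These two codelines are different, hence disjoint. After exchanging
the last two coordinates if necessary, they are
\begin{align*}
L&=\{(0,1,0)^{\rm ext},\ (a,0,0)^{\rm ext},\ (a,1,0)^{\rm int}\},\\
L'&=\{(0,0,1)^{\rm ext},\ (b,1,1)^{\rm ext},\ (b,1,0)^{\rm int}\}.
\end{align*}
In particular $a\neq b,$ so either $a=1$ or $a+b=1.$ Accordingly, consider two pairs of points:
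$$\begin{array}{lll}
a=1: & \{(0,1,0)^{\rm ext},(1,0,1)^{\rm int}\}, & \{(1,1,0)^{\rm int},(0,0,1)^{\rm ext}\};\\[1mm]
a+b=1: & \{(a,0,0)^{\rm ext},(b,1,1)^{\rm ext}\}, & \{(a,1,0)^{\rm int},(b,0,1)^{\rm int}\}.
\end{array}$$
The sum of each pair has image $m.$ By Lemma~\ref{images}(b), its two points lie on different codelines,
so each pair is a vector of weight $2.$ In either row the two syndromes have the same value at $c.$ Let
$x$ be the point of $L_1$ with image $m$ and with this value at $c.$ Each of the two syndromes is $x$ or
$x+y_0,$ and Lemma~\ref{disjoint} excludes $x.$ So the two vectors have the same syndrome. But they are
different and both contain a point of $L.$ This contradicts Lemma~\ref{disjoint}, and
Theorem~\ref{main} is proved.
\end{proof}

\end{document}
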